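\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\title{Modularity of preferential attachment models: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modularity measures how well a network splits into communities. Ostroumova Prokhorenkova, Pra{\l}at and Raigorodskii proved that the preferential attachment graph with $m$ edges per step has modularity at least $\ex|\Bin(m,1/2)-m/2|/m-o(1)$, and that the modularity of the spatial preferential attachment graph tends to one at a polynomial rate. We give short, self-contained proofs of both theorems. They use only first and second moments, with no exponential tail bounds, no stopping times, and no earlier results about either model. Both conclusions also become stronger: we obtain a larger constant in the first and a larger exponent in the second.
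\end{abstract}

\section{Introduction}

Networks that arise in applications often consist of groups of vertices with many links inside the groups and few between them. The usual way to quantify this is the \emph{modularity} of Newman and Girvan~\cite{NG}. To judge whether an observed value is significant, or whether a random graph model is realistic, one has to know what modularity the standard models produce.

For models based on preferential attachment, this study was begun by Ostroumova Prokhorenkova, Pra{\l}at and Raigorodskii~\cite{PPR}. Their paper contrasts non-spatial models with spatial ones, and its two longest arguments treat one model of each kind. The first gives a lower bound of order $1/\sqrt m$ for the preferential attachment (PA) graph. The second shows that the spatial preferential attachment (SPA) graph has modularity $1-o(1)$. We regard these as the main theorems of~\cite{PPR} and reprove both at full strength. We do not revisit its results on regular graphs, its deterministic bounds, or its upper bound for the PA model.

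For the PA model, the natural strategy is to give each new vertex the majority colour of its neighbours. The difficulty is that this rule amplifies any imbalance between the colours, so it has to be steered. We remove the need for steering. Each edge receives a label that is \emph{exactly} uniform and agrees as often as possible with the colour of its target, and the vote is taken among the labels. The votes of different vertices are then independent. It only remains to count wrong labels, which takes one linear recursion.

For the SPA model, we cut the space into equal cubes. A single second moment estimate for the in-degree bounds both the number of edges between cubes and the degree tax.

Section~\ref{sec:prelim} contains the definitions and describes earlier work. Sections~\ref{sec:PA} and~\ref{sec:SPA} treat the PA and SPA models and can be read independently. Section~\ref{sec:conclusion} lists some open questions.

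\section{Preliminaries}\label{sec:prelim}

\subsection{Modularity}

Let $G$ be a graph with $M\ge1$ edges, where loops and multiple edges are allowed and a loop adds two to the degree. For $A\subseteq V(G)$, write $e(A)$ for the number of edges inside $A$ and $\vol(A)$ for the sum of the degrees in $A$. The score of a partition $\A$ of $V(G)$ is
\[
q_\A=\sum_{A\in\A}\frac{e(A)}{M}-\sum_{A\in\A}\left(\frac{\vol(A)}{2M}\right)^2 .
\]
The two sums are the \emph{edge contribution} and the \emph{degree tax}. The \emph{modularity} of $G$ is $q^*(G)=\max_\A q_\A$, and it is less than one.

We write $x^+=\max\{x,0\}$ and $H_t=\sum_{s=1}^t1/s$. An event holds \emph{a.a.s.}\ if its probability tends to one as $n\to\infty$.

\subsection{Random graph models}

\paragraph{Preferential Attachment.}
We use the version of the Barab\'asi--Albert model~\cite{BA} from~\cite{BRST}, as does~\cite{PPR}. Start with no vertices. To obtain $G_m^t$ from $G_m^{t-1}$, add a vertex $v_t$ and send $m$ edges from it, one after another. The target of each edge is chosen from $v_1,\dots,v_t$ with probability proportional to the current degree, where the new edge already counts once at $v_t$. The multigraph $G_m^t$ has $mt$ edges, so during step $t$ the degrees sum to at most $2mt$.

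\paragraph{Spatial Preferential Attachment.}
This model is due to Aiello, Bonato, Cooper, Janssen and Pra{\l}at~\cite{ABCJP}. Fix a dimension $d\ge1$ (called $m$ in~\cite{PPR}) and constants $p\in(0,1]$ and $A_1,A_2>0$ with
\[
\alpha:=pA_1<1 .
\]
Give $[0,1]^d$ the torus metric induced by an $L_s$ norm, $1\le s\le\infty$. Vertices $v_1,v_2,\dots$ arrive at independent uniform positions $x_1,x_2,\dots$. Let $\deg^-(v_i,t)$ be the in-degree of $v_i$ once $t\ge i$ vertices are present. Its \emph{sphere of influence} $S(v_i,t)$ is the ball around $x_i$ of volume
\[
|S(v_i,t)|=\min\left\{1,\ \frac{A_1\deg^-(v_i,t)+A_2}{t}\right\}.
\]
Every pair of vertices has its own independent coin with success probability $p$. For $i\le t$, the vertex $v_{t+1}$ sends an edge to $v_i$ if $x_{t+1}\in S(v_i,t)$ and their coin succeeds. We write $\hat G_n$ for the resulting graph on $n$ vertices with directions ignored.

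\subsection{Previous results on modularity}

In the numbering of its arXiv version, \cite{PPR} proves that for fixed parameters, a.a.s.,
\begin{align}
q^*(G_m^n)&\ge \ex\big|\Bin(m,1/2)-m/2\big|/m-o(1) &&\text{(Theorem 12)},\label{eq:oldPA}\\
q^*(\hat G_n)&=1-O\big(n^{-\min\{1/d,\,1-\alpha\}/2}\log^{9/2}n\big) &&\text{(Theorem 14)}.\label{eq:oldSPA}
\end{align}
The main term in~\eqref{eq:oldPA} is $\Omega(1/\sqrt m)$. A separate argument (Theorem 10) gives $q^*(G_m^n)\ge1/m-O(n^{-1/4+\varepsilon})$, which is better for small $m$.

The proof of~\eqref{eq:oldPA} first colours $\varepsilon n$ vertices by age and controls their volume with a stopped supermartingale. It then applies the majority rule with a small adaptive bias, which depends on the parity of $m$, and uses the Hoeffding--Azuma and Chernoff inequalities. Agdur, Kam\v{c}ev and Skerman~\cite{AKS} later obtained the order $1/\sqrt m$ for a wide class of degree sequences, using a bisection theorem of Alon~\cite{Alon}. Their result is more general but does not give the constant in~\eqref{eq:oldPA}. In the other direction, Rybarczyk and Sulkowska~\cite{RS} showed that a.a.s.\ $q^*(G_m^n)=O(\sqrt{(\log m)/m})$; see~\cite{MRSS} for upper bounds when $m$ is small.

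The proof of~\eqref{eq:oldSPA} cuts the torus into slabs. It imports uniform bounds on all in-degrees and out-degrees, as well as the order of the number of edges, from earlier work on the model~\cite{ABCJP,CFP}. It then applies Chernoff's inequality to two different groupings of the vertices by age. This is also the proof described in the survey~\cite{MS25}, and we know of no other.

We take two ideas from~\cite{PPR}: colouring vertices by a vote as they arrive, and using a fixed partition of the space. The other tools are standard. Our labels come from the maximal coupling of two distributions~\cite{Lindvall}. Rising factorials are the usual way to compute moments of degrees under preferential attachment; see, for example,~\cite{Mori}. Partitions into cubes have been used for the modularity of lattices~\cite{MS13}, and inequality~\eqref{eq:det} below is a variant of the robustness of modularity under edge deletion~\cite{MS25}.

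\section{The Preferential Attachment model}\label{sec:PA}

Bound~\eqref{eq:oldPA} corresponds to two colours. Allowing $k$ colours costs nothing, so we do so. Throw $m$ balls independently and uniformly into $k$ boxes, let $\mu(m,k)$ be the expected number of balls in a fullest box, and put
\[
L(m,k)=\frac{\mu(m,k)}{m}-\frac1k .
\]

\begin{thm}\label{thm:PA}
Let $m\ge1$ and $k\ge2$ be integers, possibly depending on $n$. Then a.a.s.
\[
q^*(G_m^n)\ge L(m,k)-\sqrt{k/n}\,\log^2n .
\]
\end{thm}

Table~\ref{tab:PA} shows that three colours already improve on~\eqref{eq:oldPA}, whose main term is $L(m,2)$.

\begin{table}[h]
\centering
\caption{Lower bounds for $q^*(G_m^n)$, rounded down}\label{tab:PA}
\medskip
\begin{tabular}{|c||c|c|c|c|}
\hline
$m$ & 7 & 8 & 9 & 10\\ \hline\hline
$L(m,2)$ & 0.156 & 0.136 & 0.136 & 0.123\\
$L(m,3)$ & 0.192 & 0.176 & 0.167 & 0.159\\ \hline
\end{tabular}
\end{table}

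\begin{proof}
While the graph grows, we give each edge a \emph{label} and each vertex a \emph{colour}, both from $\{1,\dots,k\}$. This uses extra randomness and does not affect how the edges are chosen.

\medskip\noindent\textbf{The colouring.}
Consider an edge about to be sent from $v_t$. Given everything so far, let $\pi_i$ be the probability that its target is an earlier vertex of colour $i$. If that happens, then with probability $\min\{1,1/(k\pi_i)\}$ we call the edge \emph{good} and label it $i$. In all other cases the edge is \emph{bad}. This has probability
\[
\beta=1-\sum_i\min\{\pi_i,1/k\}=\sum_i(1/k-\pi_i)^+ .
\]
A bad edge receives label $i$ with probability $(1/k-\pi_i)^+/\beta$. Once all $m$ edges from $v_t$ are labelled, we colour $v_t$ with their most frequent label, breaking ties uniformly at random.

Whatever the past, an edge receives label $i$ with probability $\min\{\pi_i,1/k\}+(1/k-\pi_i)^+=1/k$. Hence \emph{the labels are independent and uniform}. In particular, the labels and colour produced at step $t$ are independent of all earlier steps, and their joint law is the same for every $t$ and is symmetric in the $k$ colours.

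\medskip\noindent\textbf{Bad edges are rare.}
In $G_m^t$, let $a_i(t)$ be the volume of colour class $i$, and let $b_t$ be the expected number of bad edges. Define the total deficit
\[
D_t=\sum_i\big(2mt/k-a_i(t)\big)^+ .
\]
Let $W_i(t)$ be $m$ times the number of vertices of colour $i$ in $G_m^t$, plus the number of edges with label $i$. A good edge with label $i$ ends at a vertex of colour $i$. So $a_i(t)$ is at least $W_i(t)$ minus the number of bad edges with label $i$.

The variable $W_i(t)$ is a sum of $t$ independent terms, each lying in $[0,2m]$ and having mean $2m/k$. Thus $\Var W_i(t)\le4m^2t/k$, and $\ex\big(2mt/k-W_i(t)\big)^+\le2m\sqrt{t/k}$. Summing over $i$ gives
\begin{equation}\label{eq:deficit}
\ex D_t\le2m\sqrt{kt}+b_t .
\end{equation}
On the other hand, each of the $m$ edges sent from $v_t$ has $\pi_i\ge a_i(t-1)/(2mt)$, and therefore $\beta\le(D_{t-1}+2m)/(2mt)$. By~\eqref{eq:deficit},
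\[
b_t\le b_{t-1}+\frac{\ex D_{t-1}+2m}{2t}\le\Big(1+\frac1{2t}\Big)b_{t-1}+2m\sqrt{k/t}.
\]
Since $b_0=0$ and $(1+\frac1{2t})\sqrt{t-1}\le\sqrt t$, induction gives
\begin{equation}\label{eq:bad}
b_t\le2m\sqrt{kt}\,H_t .
\end{equation}

\medskip\noindent\textbf{The score.}
Partition $G_m^n$ into its colour classes, and let $B$ be the number of bad edges. Let $T$ be the number of edges whose label equals the colour of the vertex that sent them. Each such edge is bad or lies inside a class, so the edge contribution is at least $(T-B)/(mn)$. The volumes $a_i(n)$ sum to $2mn$, so none exceeds $2mn/k+D_n$, and the degree tax is at most $\max_i a_i(n)/(2mn)\le1/k+D_n/(2mn)$. Therefore
\[
L(m,k)-q^*(G_m^n)\le\frac{|T-n\mu(m,k)|+B+D_n/2}{mn}.
\]
Now $T$ is a sum of $n$ independent terms in $[0,m]$, each with mean $\mu(m,k)$, so $\ex|T-n\mu(m,k)|\le m\sqrt n$. By~\eqref{eq:deficit} and~\eqref{eq:bad}, the right-hand side thus has expectation at most $5\sqrt{k/n}\,H_n$. Markov's inequality completes the proof.
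\end{proof}

Both lower bounds of~\cite{PPR} for this model are special cases, with smaller error terms.

\begin{cor}
For every $m\ge1$, a.a.s.
\[
q^*(G_m^n)\ge\frac{\ex|\Bin(m,1/2)-m/2|}{m}-O\Big(\frac{\log^2n}{n^{1/2}}\Big)
\qquad\text{and}\qquad
q^*(G_m^n)\ge\frac1m-O\Big(\frac{\log^2n}{n^{1/3}}\Big).
\]
The main term of the first bound is at least $1/\sqrt{12m}$.
\end{cor}

\begin{proof}
For the first bound take $k=2$. If one box holds $X\sim\Bin(m,1/2)$ balls, then a fullest box holds $m/2+|X-m/2|$. For the second bound take $k=\lceil n^{1/3}\rceil$ and use $\mu(m,k)\ge1$. Finally, $U=2X-m$ has $\ex U^2=m$ and $\ex U^4\le3m^2$. H\"older's inequality gives $\ex|U|\ge(\ex U^2)^{3/2}/(\ex U^4)^{1/2}\ge\sqrt{m/3}$, so $L(m,2)=\ex|U|/(2m)\ge1/\sqrt{12m}$.
\end{proof}

\section{The Spatial Preferential Attachment model}\label{sec:SPA}

In this section, implied constants depend only on the parameters of the model. Put $a=A_2/A_1$ and $Z_i(t)=\deg^-(v_i,t)+a$, so that $|S(v_i,t)|\le A_1Z_i(t)/t$. We need one estimate on degrees.

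\begin{lem}\label{lem:moment}
For all $i\le t$ and all $j$, we have $\ex\big(Z_i(t)^2\mid x_i,x_j\big)=O\big((t/i)^{2\alpha}\big)$.
\end{lem}

\begin{proof}
Condition on $x_i$ and $x_j$, and follow the product $Z_i(s)(Z_i(s)+1)$ for $s\ge i$. It starts at $a(a+1)$, and it is multiplied by $1+2/Z_i(s)$ when $v_{s+1}$ sends an edge to $v_i$. If $s+1\ne j$, then $x_{s+1}$ is still uniform given the past, so this has probability at most $\alpha Z_i(s)/s$, and the expected factor is at most $1+2\alpha/s$. If $s+1=j$, the factor is at most $1+2/a$. Hence
\[
\ex\big(Z_i(t)^2\mid x_i,x_j\big)\le a(a+1)\Big(1+\frac2a\Big)\prod_{s=i}^{t-1}\Big(1+\frac{2\alpha}{s}\Big)=O\big((t/i)^{2\alpha}\big).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:SPA}
Let $\gamma=\min\{1/(d+1),\,1-\alpha\}$. Then a.a.s.
\[
q^*(\hat G_n)=1-O\big(n^{-\gamma}\log^3n\big).
\]
\end{thm}

This implies~\eqref{eq:oldSPA}. In fact, $\gamma>\min\{1/d,1-\alpha\}/2$ for every choice of the parameters.

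\begin{proof}
Let $\ell=\lceil n^{\gamma/d}\rceil$, and divide the torus into $K=\ell^d=\Theta(n^\gamma)$ cubes of side $1/\ell$. They induce a partition $\A$ of the vertices. Let $M$ be the number of edges, let $X$ be the number of edges between different parts, and let $Y=\sum_{A\in\A}e(A)^2$.

The numbers $u_A=\vol(A)/(2M)$ and $w_A=e(A)/M$ satisfy $0\le w_A\le u_A\le1$ and $\sum_A(u_A-w_A)=X/M$. Since $u_A^2\le w_A^2+2(u_A-w_A)$, we get
\begin{equation}\label{eq:det}
1-q_\A=\frac XM+\sum_Au_A^2\le\frac{3X}{M}+\frac{Y}{M^2}.
\end{equation}
We show that $M=\Omega(n)$ a.a.s., that $\ex X=O(n^{1-\gamma}\log^2n)$, and that $\ex Y=O(n^{2-\gamma})$. The theorem then follows from~\eqref{eq:det} and Markov's inequality.

\medskip\noindent\textbf{The number of edges.}
For $i\le t<n$, consider the event that $x_{t+1}$ lies in the ball of volume $\min\{1,A_2/t\}$ around $x_i$ and that the coin of this pair succeeds. Each such event produces an edge. The events are pairwise independent, because two different pairs share at most one vertex, and fixing the position of that vertex on the torus changes neither probability. Their probabilities sum to $(1+o(1))pA_2n$. By Chebyshev's inequality, a.a.s.\ $M\ge pA_2n/2$.

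\medskip\noindent\textbf{Edges between cubes.}
Put $\delta=\gamma/(1-\gamma)=\min\{1/d,\,1/\alpha-1\}$. We claim that a ball of volume $V$ with a uniform centre leaves the cube of its centre with probability at most $d^2(KV)^\delta$.

This is trivial if $KV\ge1$. Otherwise, let $r$ be the radius. The ball contains a cube of side $2r/d$, so $2r\le dV^{1/d}$. It can leave the cube of its centre only if one of the $d$ coordinates of the centre is within $r$ of a multiple of $1/\ell$. This has probability at most $2r\ell d\le d^2(KV)^{1/d}\le d^2(KV)^\delta$, which proves the claim.

The in-degree of $v_i$ is a Markov chain whose transition probabilities $p|S(v_i,t)|$ do not involve $x_i$. So the volume of $S(v_i,t)$ is independent of its centre, and the claim applies. For an edge from $v_{t+1}$ to $v_i$ to be counted by $X$, the ball $S(v_i,t)$ must leave the cube of $x_i$, and $x_{t+1}$ must fall into this ball. The probability of this is at most
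\[
d^2K^\delta\,\ex|S(v_i,t)|^{1+\delta}
=O\Big(K^\delta t^{-1-\delta}(t/i)^{\alpha(1+\delta)}\Big)
=O\Big(\frac{K^\delta}{t^\delta\, i}\Big).
\]
The first step uses Lemma~\ref{lem:moment} and Jensen's inequality, as $1+\delta\le2$. The second uses $\alpha(1+\delta)\le1$. We now sum over $i\le t<n$, using $t^{-\delta}\le n^{1-\delta}/t$ and $(1-\gamma)\delta=\gamma$, and obtain
\[
\ex X=O\big(n(K/n)^\delta\log^2n\big)=O\big(n^{1-\gamma}\log^2n\big).
\]

\medskip\noindent\textbf{Edges inside cubes.}
Since $e(A)\le\sum_{v_i\in A}Z_i(n)$, the variable $Y$ is at most the sum of $Z_i(n)Z_j(n)$ over all ordered pairs $(i,j)$ with $x_i$ and $x_j$ in the same cube. Put $h_i=(n/i)^\alpha$, so that $\sum_{i\le n}h_i=O(n)$ and $h_i\le n^\alpha$. By Lemma~\ref{lem:moment} and the Cauchy--Schwarz inequality, $\ex\big(Z_i(n)Z_j(n)\mid x_i,x_j\big)=O(h_ih_j)$. Two distinct vertices share a cube with probability $1/K$. Hence
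\[
\ex Y=O\Big(\frac1K\Big(\sum_ih_i\Big)^2+\sum_ih_i^2\Big)=O\big(n^{2-\gamma}+n^{1+\alpha}\big)=O\big(n^{2-\gamma}\big),
\]
because $\gamma\le1-\alpha$.
\end{proof}

\section{Discussion and future research}\label{sec:conclusion}

For fixed $k$ and $m\to\infty$, the multivariate central limit theorem gives
\[
L(m,k)\sim\frac{\ex\max\{g_1,\dots,g_k\}}{\sqrt{km}},
\]
where the $g_i$ are independent standard normal variables. This is about $0.399/\sqrt m$ for $k=2$ and about $0.520/\sqrt m$ for $k=5$. We do not expect the latter constant to be optimal, since the colour of a vertex takes no account of the edges it receives later. As far as we know, the conjecture of~\cite{PPR} that $q^*(G_m^n)=\Theta(1/\sqrt m)$ remains open, with a gap of $\sqrt{\log m}$ left by~\cite{RS}.

For the SPA model we have proved only an upper bound on $1-q^*(\hat G_n)$. It would be interesting to know for which parameters the exponent $\gamma$ in Theorem~\ref{thm:SPA} is best possible.

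\begin{thebibliography}{99}

\bibitem{AKS} V.~Agdur, N.~Kam\v{c}ev, F.~Skerman, Universal lower bound for community structure of sparse graphs, arXiv:2307.07271 (2023).

\bibitem{ABCJP} W.~Aiello, A.~Bonato, C.~Cooper, J.~Janssen, P.~Pra{\l}at, A spatial web graph model with local influence regions, \emph{Internet Mathematics} 5 (2009), 175--196.

\bibitem{Alon} N.~Alon, On the edge-expansion of graphs, \emph{Combinatorics, Probability and Computing} 6 (1997), 145--152.

\bibitem{BA} A.-L.~Barab\'asi, R.~Albert, Emergence of scaling in random networks, \emph{Science} 286 (1999), 509--512.

\bibitem{BRST} B.~Bollob\'as, O.~Riordan, J.~Spencer, G.~Tusn\'ady, The degree sequence of a scale-free random graph process, \emph{Random Structures \& Algorithms} 18 (2001), 279--290.

\bibitem{CFP} C.~Cooper, A.~Frieze, P.~Pra{\l}at, Some typical properties of the spatial preferred attachment model, \emph{Internet Mathematics} 10 (2014).

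\bibitem{Lindvall} T.~Lindvall, \emph{Lectures on the Coupling Method}, Wiley, 1992.

\bibitem{MRSS} C.~McDiarmid, K.~Rybarczyk, F.~Skerman, M.~Sulkowska, Note on edge expansion and modularity in preferential attachment graphs, arXiv:2601.05953 (2026).

\bibitem{MS13} C.~McDiarmid, F.~Skerman, Modularity in random regular graphs and lattices, \emph{Electronic Notes in Discrete Mathematics} 43 (2013), 431--437.

\bibitem{MS25} C.~McDiarmid, F.~Skerman, Modularity and random graphs, arXiv:2509.22066 (2025).

\bibitem{Mori} T.~F.~M\'ori, The maximum degree of the Barab\'asi--Albert random tree, \emph{Combinatorics, Probability and Computing} 14 (2005), 339--348.

\bibitem{NG} M.~E.~J.~Newman, M.~Girvan, Finding and evaluating community structure in networks, \emph{Physical Review E} 69 (2004), 026113.

\bibitem{PPR} L.~Ostroumova Prokhorenkova, P.~Pra{\l}at, A.~Raigorodskii, Modularity of complex networks models, arXiv:1701.03141 (2017).

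\bibitem{RS} K.~Rybarczyk, M.~Sulkowska, Modularity of preferential attachment graphs, \emph{STACS 2026}, LIPIcs 364, Article 76; arXiv:2501.06771.

\end{thebibliography}

\end{document}
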